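\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem*{thma}{Theorem A}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gp}[1]{\langle #1\rangle}

\title{Automorphisms of graphs of splittings of free groups over finitely generated subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N\ge3$. We show that $\Out(F_N)$ is the full automorphism group of the graph of all splittings of $F_N$ over finitely generated subgroups. When edge groups are required to have rank at most $k$, the corresponding statement is known for $k=0$ and $k=1$. We show that it is false for every finite $k\ge2$.
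\end{abstract}

\section*{Introduction}

By theorems of Ivanov, Korkmaz and Luo \cite{Iva97,Kor99,Luo00}, the automorphisms of the curve graph of a nonsporadic surface all come from homeomorphisms. The first result of this kind for $\Out(F_N)$ is due to Bridson and Vogtmann \cite{BV01} and concerns the spine of Outer space. Aramayona and Souto \cite{AS11} deduced that $\Out(F_N)$ is the automorphism group of the free splitting graph when $N\ge 3$. Horbez and Wade \cite{HW15} then proved the same for the graph of cyclic splittings, and for its maximally-cyclic and very small variants.

Later work has treated subgraphs of the free splitting graph \cite{Pan14,HW20}, injective maps and finite rigid sets \cite{HHW,BL}, and the free factor complex \cite{BB}. To our knowledge no rigidity result allows noncyclic edge groups. In this paper we determine exactly for which bounds on the rank of the edge groups the theorem of Horbez and Wade remains true.

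By a \emph{splitting} of $F_N$ we mean a minimal action without inversions on a simplicial tree, not reduced to a point, with finitely generated edge stabilizers. Splittings are considered up to equivariant homeomorphism. A splitting \emph{refines} those obtained from it by collapsing orbits of edges, and two splittings are \emph{compatible} if they have a common refinement. Let $k\in\{0,1,2,\dots,\infty\}$. The graph $\cG_N^k$ has a vertex for each splitting whose edge stabilizers have rank at most $k$, and an edge for each proper refinement. The graph $\cS_N^k$ has a vertex for each such splitting with one orbit of edges, and adjacency is compatibility. Thus $\cG_N^1$ is the graph $FZ_N$ of \cite{HW15}, and $k=\infty$ allows all finitely generated edge groups.

\begin{thma}
Let $N\ge3$.
\begin{enumerate}[(1)]
\item If $k\in\{0,1,\infty\}$, then $\Out(F_N)$ maps isomorphically onto the automorphism groups of $\cG_N^k$ and of $\cS_N^k$.
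\item If $2\le k<\infty$, then each of $\cG_N^k$ and $\cS_N^k$ has $2^{\aleph_0}$ automorphisms that fix every splitting whose edge groups have rank less than $k$.
\end{enumerate}
\end{thma}

The cases $k=0$ and $k=1$ are the results of \cite{AS11,HW15}, and we do not reprove them. All other cases are new. Finite generation cannot be dropped from the case $k=\infty$. Indeed, the action on a line given by an epimorphism $F_N\to\mathbb Z$ would be an isolated vertex, since the kernel acts trivially on any compatible tree, and isolated vertices can be permuted at will.

For $k=\infty$ we follow the outline of \cite{HW15}: an automorphism preserves the set of free splittings, so by \cite{AS11} we may assume that it fixes each of them, and we must show that it is the identity. The last step needs a different method. In \cite{HW15} it rests on an explicit list of one-edge cyclic splittings, each of which is compatible with a free splitting. Here we show that the graph remembers the poset of infinite index subgroups of a vertex group that contain a given edge group. A generation criterion for such posets lets us transport the property of being fixed along folds and their inverses. This is in the spirit of Sadovskii's theorem that a free group is determined by its subgroup lattice \cite{Sad41}, although we do not use that theorem. For finite $k\ge 2$ the rank bound leaves too little room to fold. Using a theorem of Guirardel and Levitt \cite{GL21}, we find infinite sets of vertices that the rest of the graph cannot tell apart.

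We do not treat $N=2$, and we do not determine the whole automorphism group when $2\le k<\infty$.

\section{Posets of subgroups of free groups}

From now on subgroups are finitely generated, and $A<B$ means that $A$ is a proper subgroup of $B$. In this section $G$ is a nontrivial free group of finite rank. We use the following standard facts freely \cite{Sta83,KM02}. A subgroup is the intersection of the finite index subgroups containing it (M.~Hall's theorem). It has finite index in only finitely many subgroups, and it is not conjugate to a proper subgroup of itself. A free factor $A$ of $G$ is malnormal, and $A\cap L$ is a free factor of $L$ for every $L\le G$.

We say that $t\in G$ is \emph{indivisible} if it is nontrivial and not a proper power. A subgroup $L$ \emph{avoids} $t$ if $t$ is indivisible and no nontrivial power of $t$ is conjugate into $L$. The phrase ``for $n\gg0$'' means ``for all sufficiently large $n$ of the form $j!$''.

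\begin{lemma}\label{surgery}
\begin{enumerate}[(1)]
\item Any finitely many infinite index subgroups of $G$ avoid a common element.
\item Let $L\le G$, let $g\in G$, and let $t$ be indivisible with $\gp t\cap L=\gp t\cap g^{-1}Lg=1$. Put $L_n=\gp{L,gt^n}$. Then each element of $G\smallsetminus L$ lies in only finitely many $L_n$, $n\ge 1$. For large $n$ we have $L_n=L*\gp{gt^n}$, and $L_n$ has infinite index if $G$ is nonabelian.
\item If moreover $L$ avoids $t$ and $g\notin L\gp t$, then $L_n$ avoids $t$ for large $n$.
\item If $G$ is nonabelian and $D,D'$ have infinite index, then $\gp{D,gD'g^{-1}}$ has infinite index for some $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Infinite index subgroups have nowhere dense limit sets. So some cyclically reduced word cannot be read anywhere in their core graphs, and we take its indivisible root.

(2) Choose a basis in which $t$ is cyclically reduced, and let $o$ be the base point of the Schreier graph of $L$. The ray from $og$ reading $t^{\infty}$ and the ray from $o$ reading $t^{-\infty}$ both go to infinity in the trees hanging off the core. They define different ends, because $t$ is not conjugate to $t^{-1}$. So for some $m$ there is a finite connected subgraph $\Delta$ which contains the core and the initial segments of these rays up to $x=ogt^m$ and $y=ot^{-m}$, and in which $x,y$ are distinct vertices of valence one. For $n>2m$, attach an arc labelled $t^{n-2m}$ from $x$ to $y$. The resulting graph $\Delta_n$ is folded and represents $L_n$. Every reduced loop at $o$ that leaves $\Delta$ crosses the whole arc, and the interior vertices of the arc have valence two. This gives (2).

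(3) Suppose that $n\ge 2m+2$ and that a closed path in $\Delta_n$ reads a positive power of $t$. It is not contained in $\Delta$, so it crosses the arc. The word $t^{-1}$ does not occur in $t^\infty$, and $t$ occurs only at multiples of the period. So the path crosses the arc forwards and in phase, and then returns from $y$ to $x$ inside $\Delta$ reading a power of $t$. This says that $g\in L\gp t$.

(4) Let $t$ be avoided by $D$ and $D'$. Perform the construction of (2) in the disjoint union of the two Schreier graphs, with the ray $t^\infty$ from the first base point and the ray $t^{-\infty}$ from the second. The result represents $\gp{D,t^nD't^{-n}}$.
\end{proof}

Suppose that $G$ is nonabelian and $D$ has infinite index. Let $\Lambda(D,G)$ be the poset of infinite index subgroups of $G$ containing $D$. A subset $\cF\subseteq\Lambda(D,G)$ is \emph{closed} if it contains every member of $\Lambda(D,G)$ that is generated by two members of $\cF$, or is the intersection of a family of members of $\cF$. These operations are least upper bounds and greatest lower bounds, so the fixed set of an automorphism of the poset is closed.

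\begin{prop}\label{generation}
Let $\cF\subseteq\Lambda(D,G)$ be closed, let $t$ be avoided by $D$, and let $E$ be a symmetric generating set of $G$, possibly infinite. Assume that
\begin{enumerate}[(i)]
\item $\gp{D,t^j}\in\cF$ for all large integers $j$, and
\item for each $d\in E$ and each $n\gg0$, we have $\gp{D,t^{-m}dt^n}\in\cF$ for $m\gg0$ (depending on $d$ and $n$).
\end{enumerate}
Then $\cF=\Lambda(D,G)$.
\end{prop}

\begin{proof}
We first show, by induction on the $E$-length of $w\in G$, that $\gp{D,wt^n}\in\cF$ for $n\gg0$. If $w\in D\gp t$, this is (i). Otherwise write $w=xd$ with $x$ shorter and $d\in E$. For $n\gg0$ the group $L=\gp{D,wt^n}$ avoids $t$, by Lemma~\ref{surgery}(3). For $m\gg0$ the group $\gp{L,xt^m}$ has infinite index. It is generated by $\gp{D,xt^m}$ and $\gp{D,t^{-m}dt^n}$, so it lies in $\cF$. By Lemma~\ref{surgery}(2), the intersection of these groups over $m$ is $L$. Hence $L\in\cF$.

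Now let $L=\gp{g_1,\dots,g_r}$ be any member of $\Lambda(D,G)$. For $n\gg0$ the group $\gp{L,t^n}$ is generated by the members $\gp{D,t^n}$ and $\gp{D,g_it^n}$ of $\cF$. If $\gp t\cap L\neq1$, it equals $L$. Otherwise these groups have infinite index and their intersection is $L$. In both cases $L\in\cF$.
\end{proof}

\begin{cor}\label{gen-cor}
A closed subset $\cF$ is all of $\Lambda(D,G)$ in each of the following cases.
\begin{enumerate}[(a)]
\item $D=1$, and $\cF$ contains $\gp x$ for every primitive element $x$.
\item There is $D'\in\Lambda(D,G)$ such that $\cF$ contains every $L\in\Lambda(D,G)$ for which $\gp{L,D'}$ has infinite index.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), let $E$ consist of a basis and its inverses, and let $t\in E$. If $d\in E\smallsetminus\{t^{\pm1}\}$, then $t^{-m}dt^n$ is primitive. Also $\gp{t^j}=\gp t\cap\gp{d,dt^j}\in\cF$ for $|j|\ge2$. For (b), take $E=G$ and $t$ avoided by $D'$, and use Lemma~\ref{surgery}(2).
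\end{proof}

\section{The structure of splittings and of their links}

Fix $N\ge3$, and write $F=F_N$ and $\cS=\cS_N^\infty$. Stabilizers are denoted by $G_v$ and $G_e$; vertex stabilizers are finitely generated because edge stabilizers are. A vertex is \emph{redundant} if it has valence two and its stabilizer fixes both edges. We represent splittings by trees without redundant vertices.

A one-edge splitting is either \emph{separating}, of the form $P*_CQ$, or \emph{nonseparating}, of the form $P*_C$. In the first case $C$ has infinite index in $P$ or in $Q$; otherwise it would be commensurated by $F$, hence trivial or of finite index, and both are impossible. In the second case $\rk P=\rk C+N-1$, so $P$ is nonabelian and both copies of $C$ have infinite index in $P$. In particular no splitting has an invariant end or line. We will often use that the factors of a nontrivial amalgam have infinite index in it.

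\begin{theo}[Scott--Swarup {\cite[Theorem 2.5]{SS00}}, see also {\cite[Appendix A]{GL17}}]\label{flag}
Distinct edge orbits of a splitting give distinct one-edge collapses. Every nonempty finite set of pairwise compatible one-edge splittings is the set of one-edge collapses of a unique splitting.
\end{theo}

We therefore identify splittings with finite cliques of $\cS$, and write $T\vee W$ for the union of two compatible cliques. Collapse maps are unique, since a splitting has no nontrivial equivariant automorphism. The \emph{link} $\lk(T)$ is the set of vertices of $\cS$ outside $T$ that are adjacent to every vertex of $T$. Two vertices \emph{cross} if they are not compatible.

\paragraph*{Blow-ups.}
If $W\in\lk(T)$, the new edges of $T\vee W$ collapse to the orbit of a single vertex $v$ of $T$, and we write $W\in X_v$. So $\lk(T)$ is the disjoint union of the sets $X_v$ over the vertices of $T/F$, and elements of different sets $X_v$ are compatible.

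Put $M=G_v$. For $W\in X_v$, the preimage of $v$ in $T\vee W$ is an $M$-tree $Y$ with one orbit of edges. Each edge $e$ at $v$ is attached at a vertex $p_e$ of $Y$, and these data determine $W$. The stabilizer of $p_e$ is the \emph{base group} $b_e(W)$. It lies between $G_e$ and $M$.

Let $L\le M$, and let $J$ be a nonempty set of edges at $v$, in distinct $M$-orbits, with stabilizers contained in $L$. Let $Y$ be the cone on the set $M/L$. Attach $ge$ at $gL$ for $g\in M$ and $e\in J$, and attach all other edges at the cone point. The new edges define a one-edge splitting $W(J,L)$ over $L$, unless a vertex of valence one is created. It lies in $X_v$ unless a redundant vertex is created, in which case it belongs to $T$. Conversely, every $W\in X_v$ for which $M$ fixes a vertex of $Y$ has this form. We call $W(e,L)=W(\{e\},L)$ the \emph{fold} of $e$ along $L$. If $G_e<L<M$, it lies in $X_v$ and its base group at $e$ is $L$.

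\begin{lemma}\label{folds}
\begin{enumerate}[(1)]
\item Suppose that there are exactly two $M$-orbits of edges at $v$, represented by $e$ and $\varepsilon$, and that $G_\varepsilon=M$. Then $X_v=\{W(e,K):G_e<K<M\}$.
\item For any $v$ and $e$, let $G_e<L<M$. Then $W\in X_v$ is compatible with $W(e,L)$ if and only if $L\le b_e(W)$, or $W=W(e,K)$ with $K<L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $M$ fixes $p_\varepsilon$, so $Y$ is a cone with cone point $p_\varepsilon$. By minimality $p_e\neq p_\varepsilon$. The stabilizer of $p_e$ is neither $G_e$ nor $M$, as there is no redundant vertex.

(2) If $L\le b_e(W)$, folding $e$ along $L$ in $T\vee W$ gives a common refinement. In particular folds along nested subgroups are compatible. Conversely, let $W\ne W(e,L)$ be compatible with $W(e,L)$. Then $W$ blows up one of the two new vertices of $T\vee W(e,L)$. If it blows up the cone point, the edge with stabilizer $L$ is attached at a point fixed by $L$, so $L\le b_e(W)$. Otherwise (1) applies.
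\end{proof}

For $S=P*_CQ$ we call $P$ and $Q$ the \emph{sides} of $S$, write $\lk(S)=X_P\sqcup X_Q$, and write $b(W)$ for the base group at the edge with stabilizer $C$ joining the two sides. For $C\le D<P$, the fold along $D$ is
\[S_D=P*_DR,\qquad R=\gp{D,Q}=D*_CQ,\]
so that $S_C=S$. We use the same notation on the side $Q$. If $C<D<P$ and $C\le K<Q$, then $S_K$ lies in the part $X_R$ of $\lk(S_D)$, and its base group there is $\gp{D,K}=D*_CK$. This group has infinite index in $R=\gp{D,K}*_KQ$, and it meets $Q$ in $K$. We also have
\begin{equation}\label{commute}
(S_D)_{\gp{D,K}}=\gp{P,K}*_{\gp{D,K}}\gp{D,Q}=(S_K)_{\gp{D,K}}.
\end{equation}

\paragraph*{Big vertices.}
A vertex $v$ is \emph{big} if the stabilizer of some edge at $v$ has infinite index in $G_v$. By a \emph{component} of $\lk(T)$ we mean a connected component for the crossing relation. Each component lies in a single $X_v$.

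\begin{lemma}\label{big}
If $v$ is not big, then $X_v$ is finite. If $v$ is big, then $X_v$ contains exactly one infinite component. This component contains every $W\in X_v$ such that $b_e(W)\ne G_v$ for some edge $e$ at $v$ with $[G_v:G_e]=\infty$.
\end{lemma}

\begin{proof}
Put $M=G_v$. For each edge $e$ at $v$ with $[M:G_e]=\infty$, let $X^e$ be the set of $W\in X_v$ with $b_e(W)\ne M$. It only depends on the $M$-orbit of $e$.

Let $W_1,W_2\in X^e$ have base groups $M_1,M_2$. Choose $g\in M\smallsetminus(M_1\cup M_2)$ and $t\in M$ avoided by $G_e$, and put $L_n=\gp{G_e,gt^n}$ for $n\gg0$. By Hall's theorem $L_n\not\le M_i$. By Lemma~\ref{surgery}(2) we have $L_n\ne M$, and $M_i\not\le L_n$ unless $M_i=G_e$. So $W(e,L_n)\in X^e$ crosses both $W_i$ by Lemma~\ref{folds}. Thus $X^e$ lies in one component. It is infinite, as it contains the folds along the groups $\gp{G_e,t^n}$.

If $e'$ is another such edge in a different $M$-orbit, choose $g$ with $L=\gp{G_e,G_{ge'}}\ne M$. This is possible by Lemma~\ref{surgery}(4), or trivially if $M$ is cyclic. Then $W(\{e,ge'\},L)\in X^e\cap X^{e'}$.

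It remains to see that only finitely many $W\in X_v$ lie in no $X^e$. For such a $W$, a finite index subgroup of $M$ fixes a vertex of $Y$, hence so does $M$, and $W=W(J,L)$. There are finitely many possibilities with $L=M$. If $L\ne M$, all edges of $J$ have finite index stabilizers. There are finitely many such edges at $v$, and finitely many subgroups of $M$ containing their stabilizers.
\end{proof}

\section{Invariance of free splittings and of folds}

Let $f$ be an automorphism of $\cS$. By Lemma~\ref{big}, for every splitting $T$ it induces a bijection $v\mapsto v'$ from the big vertices of $T/F$ to those of $f(T)/F$. If a collapse sends $v$ to $v_1$, then $X_v\subseteq X_{v_1}$. Hence these bijections commute with collapses.

\begin{prop}\label{free}
The map $f$ preserves $\cS_N^0$.
\end{prop}

\begin{proof}
The link of $T$ is finite if and only if $T$ has no big vertex, that is, $T$ is locally finite. Edge stabilizers of a locally finite splitting are commensurated by $F$, hence trivial. So $\lk(T)$ is finite exactly when the action on $T$ is free. The one-edge free splittings are the one-edge collapses of free actions.
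\end{proof}

A separating splitting $P*_CQ$ is \emph{thick} if $C$ has infinite index in both $P$ and $Q$. Thick splittings are the one-edge splittings with two big vertices, so $f$ preserves thickness. By minimality, every element of $X_P$ has base group different from $P$. So $X_P$ and $X_Q$ are exactly the components of the link.

\begin{prop}\label{recognition}
Let $S=P*_CQ$ be thick, with $P$ nonabelian. Write $S'=f(S)=P'*_{C'}Q'$, where $f(X_P)=X_{P'}$. Then $P'$ is nonabelian, and there is an isomorphism of posets $\varphi_P:\Lambda(C,P)\to\Lambda(C',P')$ with $f(S_L)=S'_{\varphi_P(L)}$. Moreover $b(f(W))=\varphi_P(b(W))$ whenever $W\in X_P$ and $b(W)\in\Lambda(C,P)$.
\end{prop}

\begin{proof}
Call $L\in\Lambda(C,P)$ \emph{regular} if $[L:C]=\infty$. By Lemma~\ref{surgery}, every member of $\Lambda(C,P)$ is the intersection of the regular subgroups that properly contain it.

Fix a regular $L$, and let $T=S\vee S_L$. The graph $T/F$ is a path with three big vertices $q,m,p$, carrying the groups $Q,L,P$. We have $X_m=\{S_K:C<K<L\}$, and by Lemma~\ref{big} the components of $\lk(T)$ are $X_q,X_m,X_p$. Therefore $f(T)/F$ is a path $q',m',p'$ whose edges are $S'$ and $f(S_L)$, in this order, and $X_{m'}=f(X_m)$ is a single component. Lift this path to edges $e_1,e_2$ of $f(T)$ with stabilizers $D_1=C'$ and $D_2$, meeting at a vertex with stabilizer $M$.

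We claim that $D_2=M$. For $U\in X_m$, the vertices $q$ and $p$ stay distinct under the collapse $T\vee U\to U$. So the same holds for $q'$, $p'$ and every element of $X_{m'}$. It would fail for $W(\{e_1,ge_2\},K)$ with $K<M$. Hence $\gp{D_1,gD_2g^{-1}}=M$ for all $g\in M$, and $D_1,D_2$ do not both have infinite index. As $m'$ is big, we can write $\{i,j\}=\{1,2\}$, where $D_i$ has infinite index and $D_j$ has finite index.

It follows that $M$ fixes a vertex in every blow-up at $m'$, so every element of $X_{m'}$ is a fold of $e_1$ or of $e_2$. If $D_j\ne M$, then $W(e_1,M)$ lies in $X_{m'}$ and is compatible with all these folds. This is impossible in an infinite component. So $D_j=M$, and $X_{m'}=\{W(e_i,K):D_i<K<M\}$.

By Hall's theorem, infinitely many $U=S_K\in X_m$ have $[L:K]<\infty$. For these, the neighbour of $p$ in $(T\vee U)/F$ is not big. So the neighbour of $p'$ fails to be big for infinitely many elements of $X_{m'}$. If $i=2$, this happens for $W(e_2,K)$ only when $[K:D_2]<\infty$, and there are finitely many such $K$. Hence $i=1$, which proves the claim.

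Thus $f(S_L)=S'_M$ with $[M:C']=[P':M]=\infty$, and in particular $P'$ is nonabelian. Also $f$ maps $\{S_K:C\le K<L\}$ onto $\{S'_K:C'\le K<M\}$. Letting $L$ vary, and applying the same argument to $f^{-1}$, we get a bijection $\varphi_P$. It matches the regular subgroups and preserves proper containment in a regular subgroup. By the first paragraph it is an isomorphism of posets.

The last assertion is clear if $W$ is a fold. Otherwise $f(W)$ is not a fold along a member of $\Lambda(C',P')$. By Lemma~\ref{folds}(2), $\varphi_P(b(W))$ is then the greatest member of $\Lambda(C',P')$ contained in $b(f(W))$. A finite index subgroup contains no greatest such member, by Lemma~\ref{surgery}(2). So $b(f(W))=\varphi_P(b(W))$.
\end{proof}

\section{Propagating fixed splittings along folds}

We keep the automorphism $f$. Let $\cT$ be the set of thick splittings both of whose sides are nonabelian. In this section we only fold along subgroups of infinite index in the relevant side. If $S=P*_CQ$ is separating, $P$ is nonabelian and $C<D<P$ with $[P:D]=\infty$, then $S_D\in\cT$.

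A nonabelian side $P$ of a thick splitting $S$ is \emph{frozen} if $f$ fixes $S_L$ for all $L\in\Lambda(C,P)$, including $S_C=S$. A splitting in $\cT$ is \emph{frozen} if both its sides are. It is \emph{stable} if it is frozen and all its folds are frozen. We will show that stability passes to folds and back.

If $f$ fixes $S$ and some element of $\lk(S)$, then it preserves each side. In that case $\varphi_P$ is an automorphism of $\Lambda(C,P)$, and the set of $L$ with $f(S_L)=S_L$ is closed.

\begin{lemma}\label{unfold}
Let $S=P*_CQ\in\cT$ and $C\ne D\in\Lambda(C,P)$. If the side $R=\gp{D,Q}$ of $S_D$ is frozen, then so is the side $Q$ of $S$.
\end{lemma}

\begin{proof}
The splitting $S'=f(S)$ is thick. By Proposition~\ref{recognition} applied to $S_D$, it lies in $X_R$ and has base group $D$. So $R=D*_{C'}Q'$ and $S'=P*_{C'}Q'$, with $S'_D=S_D$. Since $f$ fixes $S_D$, it sends $X_Q$ to $X_{Q'}$. Comparing the base groups of $S_K$ and $f(S_K)$ in $X_R$ gives
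\begin{equation}\label{transfer}
\gp{D,K}=\gp{D,\varphi_Q(K)}\qquad\text{for all }K\in\Lambda(C,Q).
\end{equation}

Call $q\in Q\smallsetminus C$ \emph{free} if $\gp{C,q}=C*\gp q$ and this group has infinite index in $Q$. By Lemma~\ref{surgery}, each $g\in Q$ is a product $(gt^n)t^{-n}$ of two free elements.

Let $q$ be free, and put $K'=\varphi_Q(\gp{C,q})$. By \eqref{transfer} we have $D*\gp q=D*_{C'}K'$. So $C'=D\cap K'$ is a free factor of $K'$, and $\rk K'=\rk C'+1$. Write $K'=C'*\gp{q'}$, so that $\gp{D,q'}=D*\gp q$. This forces $q'\in Dq^{\pm1}D$. Indeed, write $q'=dwd'$, where $d,d'\in D$ and the reduced word $w$ begins and ends with a letter $q^{\pm1}$. Every element of $\gp{D,w}\smallsetminus D$ has at least as many letters $q^{\pm1}$ as $w$, so $w=q^{\pm1}$.

Hence $q\in DQ'D\smallsetminus D$. In the Bass--Serre tree of $R=D*_{C'}Q'$, every free element therefore moves the vertex $o$ with stabilizer $D$ by exactly $2$. So $Q$ has bounded orbits and fixes a vertex $x\ne o$. Every free element then fixes the neighbour of $o$ on $[o,x]$, so $Q$ lies in a $D$-conjugate of $Q'$. The same argument applies with $Q$ and $Q'$ exchanged. Thus $Q=dQ'd^{-1}$ for some $d\in D$, and $C=D\cap Q=dC'd^{-1}$.

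This shows that $S'=S$, so we may take $Q'=Q$ and $C'=C$. Intersecting \eqref{transfer} with $Q$ now gives $\varphi_Q(K)=K$.
\end{proof}

\begin{lemma}\label{ideal}
Let $S=P*_CQ$ be thick, with the side $P$ nonabelian and frozen. Let $\cI(S,P)$ consist of $C$ and of all $D\in\Lambda(C,P)\smallsetminus\{C\}$ such that $S_D$ is frozen. Then $\cI(S,P)$ is a closed lower set of $\Lambda(C,P)$.
\end{lemma}

\begin{proof}
The side $P$ of each $S_D$ is frozen, so only the other side matters. If $C<D_1<D$, then $S_D$ is a fold of $S_{D_1}$. So Lemma~\ref{unfold} shows that $\cI(S,P)$ is a lower set, and this takes care of intersections.

Suppose that $D=\gp{D_1,D_2}\in\Lambda(C,P)$, where $D_i\in\cI(S,P)$ and $C<D_i<D$. Put $R=\gp{D,Q}$ and $R_i=\gp{D_i,Q}$. For $K\in\Lambda(D_i,R_i)$, the splitting $(S_{D_i})_K$ is fixed by $f$, and its base group in the link of $S_D$ is $\gp{D,K}$. So $\varphi_R$ fixes $\gp{D,K}$.

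Choose $t\in Q$ avoided by $C$ in $Q$. In the tree of $R=D*_CQ$, the nontrivial powers of $t$ fix only the vertex with stabilizer $Q$. Hence $t$ is indivisible in $R$, and $D$ avoids it. Likewise $D_i$ avoids $t$ in $R_i$. By Lemma~\ref{surgery}(2), the groups $\gp{D_i,t^j}$ and $\gp{D_i,t^{-m}dt^n}$, for $d\in R_i$, lie in $\Lambda(D_i,R_i)$ when $j$ and $m$ are large. So Proposition~\ref{generation} applies to the fixed set of $\varphi_R$, with $E=R_1\cup R_2$, and $\varphi_R$ is the identity.
\end{proof}

\begin{lemma}\label{forward}
A fold of a stable splitting is stable.
\end{lemma}

\begin{proof}
Let $T=A*_HB$ be stable, and let $S=T_C$ with $H\ne C\in\Lambda(H,A)$. Thus $S=A*_CP$ with $P=C*_HB$. The splitting $S$ and its folds on the side $A$ are folds of $T$, so they are frozen. We must show that $\cI=\cI(S,P)$ is all of $\Lambda(C,P)$.

Let $K\in\Lambda(H,B)$. By \eqref{commute}, $S_{\gp{C,K}}$ is a fold of the frozen splitting $T_K$ on its side $\gp{A,K}$. So the side $\gp{A,K}$ of $S_{\gp{C,K}}$ is frozen, and $\gp{C,K}\in\cI$.

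Choose $t\in B$ avoided by $H$ in $B$. As in the previous proof, $C$ avoids $t$ in $P$. We check the hypotheses of Proposition~\ref{generation} with $E=B\cup C$. Taking $K=\gp{H,t^j}$ gives (i). For $d\in B$, taking $K=\gp{H,t^{-m}dt^n}$ gives (ii). For $d\in C$ we have $\gp{C,t^{-m}dt^n}\le\gp{C,t^n}$ because $n$ divides $m$, and (ii) holds since $\cI$ is a lower set.
\end{proof}

\begin{lemma}\label{backward}
If $S\in\cT$ has a stable fold, then $S$ is stable.
\end{lemma}

\begin{proof}
Let $S=P*_CQ$, and let $S_D$ be stable, where $C\ne D\in\Lambda(C,P)$. Call $L\in\Lambda(C,P)$ \emph{small} if $\gp{L,D}$ has infinite index in $P$. In this case $S_{\gp{L,D}}$ is a fold of $S_L$, and it is stable by Lemma~\ref{forward}.

By Lemma~\ref{unfold}, the side $Q$ of $S$ is frozen, and $f$ fixes $S_L$ for every small $L$. By Corollary~\ref{gen-cor}(b) the side $P$ is frozen too. We have shown that every element of $\cT$ with a stable fold is frozen.

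This applies to $S_K$ for each $K\in\Lambda(C,Q)$, by \eqref{commute} and Lemma~\ref{forward}. It also applies to $S_L$ for each small $L$. So $\cI(S,P)=\Lambda(C,P)$, by Lemma~\ref{ideal} and Corollary~\ref{gen-cor}(b).
\end{proof}

\begin{prop}\label{propagate}
If $S,S'\in\cT$ are compatible and $S$ is stable, then $S'$ is stable.
\end{prop}

\begin{proof}
The splitting $S\vee S'$ has the form $Q*_CM*_{C'}Q'$. The group $M$ has infinite index in $M*_{C'}Q'$: either this amalgam is nontrivial, or $M=C'$ and we use that $S'$ is thick. Similarly $M$ has infinite index in $Q*_CM$. So $S_M=S'_M$ is a common fold, and Lemmas~\ref{forward} and~\ref{backward} apply.
\end{proof}

\section{Automorphisms that fix all free splittings}

To use Proposition~\ref{propagate} we need one stable splitting, and we need $\cT$ to be connected.

\begin{prop}\label{base}
If $f$ fixes $\cS_N^0$ pointwise, then some element of $\cT$ is stable.
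\end{prop}

\begin{proof}
Let $T=A*B$ be a free splitting with $A$ nonabelian. If $A=\gp x*A'$, then the free splitting $A'*\gp{x,B}$ lies in $X_A$ and has base group $\gp x$. So $\varphi_A$ fixes $\gp x$. By Corollary~\ref{gen-cor}(a), the side $A$ is frozen. Thus all nonabelian sides of separating free splittings are frozen.

The splitting $T_{\gp x}=A*_{\gp x}\gp{x,B}$ is also a fold of $A'*\gp{x,B}$, so its side $\gp{x,B}$ is frozen. Hence $\gp x\in\cI(T,A)$. By Lemma~\ref{ideal} and Corollary~\ref{gen-cor}(a), $T_D$ is frozen for all nontrivial $D\in\Lambda(1,A)$.

Write $F=\gp a*H*\gp b$, where $H\ne1$ since $N\ge3$, and let $S=\gp{a,H}*_H\gp{H,b}$. Then $S$ and all its folds are folds of $\gp{a,H}*\gp b$ or of $\gp a*\gp{H,b}$ of the kind just considered. So $S$ is stable.
\end{proof}

\begin{prop}\label{connected}
The set $\cT$ spans a connected subgraph of $\cS$.
\end{prop}

\begin{proof}
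\textit{Step 1: the graph $\cS$ is connected.}
Fix a Cayley tree of $F$. After subdivision, it maps to any given splitting by an equivariant simplicial map that collapses no edge. As the target has finitely generated edge stabilizers, this map is a finite composition of Stallings folds \cite[Section 2]{BF91}, each of which equivariantly identifies two edges with a common origin. The intermediate trees have finitely generated edge stabilizers and no global fixed point. Two consecutive trees have a common refinement, obtained by identifying only the initial halves of the two edges. So the one-edge collapses of their minimal subtrees are pairwise compatible.

\medskip\noindent
\textit{Step 2: the separating neighbours of a nonseparating splitting $S$ span a nonempty connected subgraph.}
Let $P$ be a vertex group of $S$, and let $e,e'$ represent the two orbits of edges at this vertex. For $g\in P$ and $\gp{G_e,G_{ge'}}\le L<P$, put $W[g,L]=W(\{e,ge'\},L)$. These are separating neighbours of $S$, and they exist by Lemma~\ref{surgery}(4). The splitting $W[g,L]$ only depends on the coset $Lg$, and it is compatible with $W[g,L']$ when $L\le L'$.

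In any separating neighbour $W$ of $S$, the edge $e$ and some $ge'$ are attached at the same vertex. Then $W$ is compatible with $W[g,b_e(W)]$. So it suffices to connect $W[g_1,L_1]$ to $W[g_2,L_2]$. If $L_i$ has finite index, Lemma~\ref{surgery}(4) applied in $L_i$ gives $g\in L_ig_i$ such that $\gp{G_e,G_{ge'}}$ has infinite index. We may therefore assume that both $L_i$ have infinite index. Let $t$ be avoided by both, and let $g=t^{-n}$ with $n$ large. Then $L_i'=\gp{L_i,g_it^n}$ is proper, and $W[g_i,L_i']=W[g,L_i']$ is compatible with both $W[g_i,L_i]$ and $W[g,\gp{G_e,G_{ge'}}]$.

\medskip\noindent
\textit{Step 3: the separating splittings span a connected subgraph.}
By Step 2, each nonseparating $S$ determines a component of this subgraph. By Step 1, it suffices to show that adjacent nonseparating splittings $S,S'$ determine the same component.

If $(S\vee S')/F$ is a rose with vertex group $M$, let $J$ represent the two ends of the loop $S$. Then $W(J,M)$ is a common separating neighbour.

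Otherwise $(S\vee S')/F$ is a circle with two vertices, and the folds of $S$ and of $S'$ along the group of one vertex coincide. So we may assume that $S'=W(e,L)$ with $G_e<L\le P$. If $[P:L]=\infty$, choose $g$ with $L'=\gp{L,G_{ge'}}\ne P$. Then $W[g,L']$ is a common separating neighbour. If $[P:L]<\infty$, choose $L_0$ of infinite index with $G_e<L_0<L$, and put $S_0=W(e,L_0)$. The vertex group of $S_0$ is a nontrivial amalgam of $P$ and a conjugate of $L_0$. So $L$ has infinite index in it, and $S'$ is the fold of $S_0$ along $L$. The previous case applies to the pairs $S,S_0$ and $S_0,S'$.

\medskip\noindent
\textit{Step 4: conclusion.}
Call a side of $S=P*_CQ$ \emph{large} if it is nonabelian and contains $C$ with infinite index. Since $N\ge3$, at least one side is large. If $P$ is large, the folds $S_L$ with $C\ne L\in\Lambda(C,P)$ lie in a single component of $\cT$. Indeed, if $L_1$ and $L_2$ avoid $t$, then $S_{\gp{L_i,t^n}}$ is compatible with $S_{L_i}$ and with $S_{\gp{C,t^n}}$. If both sides are large, then $S$ itself lies in $\cT$. So each separating $S$ determines a component $c(S)$ of $\cT$, which contains $S$ when $S\in\cT$.

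Adjacent separating splittings have a common fold, along the middle vertex group of their refinement. By Step 3, it thus suffices to show that $c(S)=c(S_L)$ whenever $C<L<P$. If $Q$ is large, take $C\ne K\in\Lambda(C,Q)$. By \eqref{commute}, the element $(S_L)_{\gp{L,K}}$ of $c(S_L)$ is compatible with $S_K\in c(S)$. If $Q$ is not large, then $P$ is. Choose $L_0\in\Lambda(C,P)$ with $C<L_0\le L$. Then $c(S)=c(S_{L_0})$, and the previous case applies to $S_{L_0}\in\cT$ and its fold $S_L$.
\end{proof}

The remaining vertices will be identified by their elliptic elements.

\begin{lemma}\label{elliptic}
Two one-edge splittings of $F$ with the same elliptic elements are equal.
\end{lemma}

\begin{proof}
Vertex groups are finitely generated, so the two trees have the same elliptic subgroups. Both are reduced, and neither is an ascending HNN extension. By theorems of Forester and Levitt \cite{For02}, \cite[Theorem 1]{Lev05}, such a tree is the only reduced cocompact tree with its elliptic subgroups, provided the following holds: if oriented edges $e,e'$ with the same origin satisfy $G_e\le G_{e'}$, then either they lie in the same orbit, or $e$ and $\bar e'$ lie in the same orbit and $G_e=G_{e'}$. This holds here, because there is one orbit of unoriented edges and no edge group is conjugate to a proper subgroup of itself.
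\end{proof}

\begin{theo}\label{infinite}
The natural map from $\Out(F_N)$ to the automorphism group of $\cS_N^\infty$ is an isomorphism.
\end{theo}

\begin{proof}
Aramayona and Souto \cite{AS11} proved that $\Out(F_N)\to\mathrm{Aut}(\cS_N^0)$ is an isomorphism. In view of Proposition~\ref{free}, we need only show that an automorphism $f$ fixing $\cS_N^0$ pointwise is the identity. By Propositions~\ref{propagate}, \ref{base} and~\ref{connected}, $f$ fixes $\cT$ pointwise.

Let $S$ be a vertex outside $\cS_N^0\cup\cT$. Either $S=P*_C$ with $C\ne1$, or $S=P*_CQ$ with $P$ large and $[Q:C]<\infty$. In both cases every elliptic element has a positive power conjugate into $P$. Also $S$ has a neighbour in $\cT$ of the form $W[g,L]$ or $S_L$, where $L$ has infinite index in $P$.

Let $x\in P$. By Lemma~\ref{surgery}(2), $\gp{L,x^n}$ has infinite index in $P$ for some $n\ge1$. Replacing $L$ by this group, we obtain a neighbour $U\in\cT$ of $S$ in which $x^n$ fixes an edge. Since $U=f(U)$ is compatible with $f(S)$, the element $x$ is elliptic in $f(S)$. So every element elliptic in $S$ is elliptic in $f(S)$. The same argument for $f^{-1}$ and $f(S)$ gives the converse, and $f(S)=S$ by Lemma~\ref{elliptic}.
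\end{proof}

\section{Edge groups of bounded rank}

In this section $2\le k<\infty$. We will use the following result.

\begin{theo}[Guirardel--Levitt {\cite[Theorem 4.1]{GL21}}]\label{gl}
Let $\rho,\ell\ge2$, and let $h\in F_\rho$ be a cyclically reduced word containing every reduced word of length $\ell$. If $F_\rho$ splits over a subgroup of rank $r$ with $h$ elliptic, then $r>(\rho-1)(\ell-2)$.
\end{theo}

Let $a,s,b_1,\dots,b_{N-2}$ be a basis of $F$. Put $b=b_1$ and $a_i=s^ias^{-i}$, and let
\[P=\gp{a_0,\dots,a_{k-1},b_1,\dots,b_{N-2}},\qquad H=\gp{a_1,\dots,a_{k-1}},\qquad P'=sPs^{-1}.\]
Then $F$ is an HNN extension of $P$ with stable letter $s$. Let $T$ be its Bass--Serre tree. It has an edge $e=[v,sv]$ with $G_v=P$, $G_{sv}=P'$ and $G_e=H$. The group $H$ has rank $k-1\ge1$ and is a free factor of both $P$ and $P'$, which have rank greater than $k$.

By Howson's inequality, there is a uniform bound on the rank of the intersection of $P$ with a subgroup of $F$ of rank at most $k$. So Theorem~\ref{gl} gives an integer $\ell$ with the following property. If $\Sigma\in\cS_N^k$, and some cyclically reduced word of $P$ containing all reduced words of length $\ell$ is elliptic in $\Sigma$, then $P$ is elliptic in $\Sigma$.

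Choose a reduced word $z$ in the above basis of $P$ which contains all reduced words of length $\ell$, begins and ends with $a_0$, and has nonzero exponent sum in $a_0$. For $n>|z|$ put
\[g=zb^n,\qquad K=K_n=\gp{H,g}=H*\gp g.\]

\begin{lemma}\label{generic}
The groups $K_n$ are pairwise distinct, and none contains a $P$-conjugate of $a_0$. If $H<L\le K$, then:
\begin{enumerate}[(1)]
\item if $L$ is elliptic in $\Sigma\in\cS_N^k$, then so is $P$;
\item every subgroup of $P$ of rank at most $k$ that contains $L$ is contained in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi:P\to\mathbb Z^2$ record the exponent sums of $a_0$ and $b$. Then $\pi(K)$ is generated by $\pi(g)$, whose two coordinates are nonzero. This gives the first sentence.

The group $L$ contains a word $w$ in $H*\gp g$ that begins and ends with $g^{\pm1}$. Then $wa_1\in L$ is cyclically reduced in $P$ and contains $z^{\pm1}$. This proves (1).

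For (2), first suppose that $K\le K'\le P$ and $\rk K'\le k$. Since $H$ is a free factor of $K'$, the group $\pi(K')$ is cyclic. So $K'$ contains no nontrivial power of $b$. In the Schreier graph of $K'$, the terminal part $b^n$ of the loop $g$ is therefore embedded. As $n>|z|$, the loop crosses some edge labelled $b$ exactly once. Hence $H*\gp g$ is a free factor of $K'$, and $K'=K$.

Now let $L\le L'\le P$ with $\rk L'\le k$, so that $L'=H*\gp{w'}$. If $\gp{H,g,w'}$ had rank $k+1$, it would be $H*\gp g*\gp{w'}$, and $K\cap L'$ would equal $H$. So its rank is at most $k$, and it equals $K$ by the previous paragraph.
\end{proof}

Write $T_L=W(e,L)$ for the fold of $e$ at $v$ along $L$, and let
\[\cU_n=\{T_L:\ H<L\le K_n,\ \rk L\le k\}\subseteq\cS_N^k.\]
Each such $L$ has the form $H*\gp w$, and so has rank exactly $k$.

\begin{prop}\label{module}
A vertex of $\cS_N^k\smallsetminus\cU_n$ that is adjacent to one element of $\cU_n$ is adjacent to all of them.
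\end{prop}

\begin{proof}
Let $\Sigma\in\cS_N^k$ be adjacent to $T_L\in\cU_n$. We show that $\Sigma\in\cU_n$, or $\Sigma=T$, or $\Sigma$ is a fold of $e$ at its other endpoint $sv$. This suffices, since splittings of the last two kinds are compatible with all of $\cU_n$.

The splitting $T_L$ has a vertex with stabilizer $V=L*_HP'=\gp w*P'$, and $H$, $L$, $P'$ are free factors of $V$. There are two orbits of edges at this vertex, with stabilizers $L$ and $L^s=sLs^{-1}\le P'$. We record two facts.
\begin{enumerate}[(a)]
\item The group $L^s$ is not conjugate in $V$ into $L$. Otherwise it would be conjugate in $P'$ into $H$, which fails for $a_k\in L^s$.
\item No subgroup of $P'$ of rank at most $k$ contains both $L^s$ and a $P'$-conjugate of $H$. This follows from Lemma~\ref{generic}, since $a_0\in s^{-1}Hs$.
\end{enumerate}
The splitting $\Sigma$ is given by a $V$-tree $Y$ with one orbit of edges, whose stabilizers have rank at most $k$, and by attaching points $p_1,p_2$ fixed by $L$ and $L^s$ respectively. By Lemma~\ref{generic}(1), $P'$ is elliptic in $\Sigma$, and hence in its subtree $Y$.

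\medskip\noindent
\textit{Case 1: $V$ fixes a vertex of $Y$.}
Then $Y$ is a cone, with more than one leaf because $\rk V>k$. Suppose that $p_1$ is a leaf. Its stabilizer has rank at most $k$ and contains the free factor $L$, so it equals $L$. By (a), $p_2$ is the cone point. Then $p_1$ is redundant, a contradiction.

So $p_1$ is the cone point, and $p_2$ is a leaf, with stabilizer $D\ge L^s$ say. The free factor $D\cap P'$ of $D$ properly contains the free factor $sHs^{-1}$ of $P'$, so it has rank at least $k$. Hence $D\le P'$ and $\Sigma=T_{s^{-1}Ds}$. This lies in $\cU_n$ by Lemma~\ref{generic}(2).

\medskip\noindent
\textit{Case 2: $V$ fixes no vertex of $Y$.}
Let $[x,y]$ be the bridge from the fixed set of $L$ to that of $P'$. It is fixed by $H$. Let $\alpha$ be the equivariant map from the tree of $L*_HP'$ to $Y$ that sends the base edge onto $[x,y]$. If $\alpha$ is not locally injective at the vertex with stabilizer $L$, then the stabilizer $D$ of the first edge of $[x,y]$ satisfies $H<D\cap L$. The free factor $D\cap L$ of $D$ then has rank at least $k$, so $D\le L$. The same holds at the other end, with $P'$ in place of $L$.

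We claim that $[x,y]$ is a single edge. Suppose not. As $Y$ has one orbit of edges, $\alpha$ is not injective. Assume that the first edge has stabilizer $D\le L$; the argument at the other end is the same. The graph $Y/V$ is not a loop, because $V$ is generated by elliptic subgroups. So some $\gamma\in V$ sends the first edge to the second and fixes their common vertex. Then $\gamma^{-1}H\gamma\le D\le L$, and $\gamma\in L$ by malnormality. Thus $\gamma$ fixes both ends of the first edge, which is absurd.

Let $D$ be the stabilizer of the edge $[x,y]$. If $\alpha$ is injective then $D=H$, so in all cases $D<L$ or $D<P'$. Since $L$ and $P'$ generate $V$, the stabilizers of $x$ and $y$ are $\gp{L,D}$ and $\gp{D,P'}$.

The group $L$ fixes no edge at $x$. This is clear if $D<L$, and if $D<P'$ it holds because $w$ is not conjugate in $V$ into $P'$. The group $L^s$ fixes no edge at $y$, by (a) if $D<L$ and by (b) if $D<P'$. Hence $p_1=x$ and $p_2=y$. So $\Sigma$ is $T$ if $D=H$, it is $T_D\in\cU_n$ if $H<D<L$, and it is the fold of $e$ at $sv$ along $D$ if $H<D<P'$.
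\end{proof}

\begin{theo}\label{finite}
For $2\le k<\infty$, the graph $\cS_N^k$ has $2^{\aleph_0}$ automorphisms that fix $\cS_N^{k-1}$ pointwise.
\end{theo}

\begin{proof}
By Lemma~\ref{folds}, two elements of $\cU_n$ are adjacent exactly when the corresponding subgroups are nested. So the automorphism of $K_n=H*\gp g$ that fixes $H$ and sends $g$ to $ga_1$ induces an automorphism of the subgraph spanned by $\cU_n$. It moves the fold along $\gp{H,g^2}$. By Proposition~\ref{module}, it extends by the identity to an automorphism of $\cS_N^k$. The sets $\cU_n$ are pairwise disjoint by Lemma~\ref{generic}. We may therefore do this simultaneously for any set of integers $n>|z|$.
\end{proof}

\section{From compatibility graphs to refinement graphs}

\begin{proof}[Proof of Theorem A]
The cases $k=0,1$ are \cite[Theorem 1]{AS11} and \cite[Theorem A, Propositions 4.2 and 6.1]{HW15}. For $\cS_N^k$ the other cases are Theorems~\ref{infinite} and~\ref{finite}. By Theorem~\ref{flag}, the vertices of $\cG_N^k$ are the nonempty finite cliques of $\cS_N^k$, joined when they are nested. So $\mathrm{Aut}(\cS_N^k)$ embeds in $\mathrm{Aut}(\cG_N^k)$, which gives (2). It remains to see that this embedding is onto when $k=\infty$.

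Consider the subgraph of $\cG_N^\infty$ spanned by the neighbours of a splitting $T$. If $T$ has at least two orbits of edges, this is the join of the finite nonempty set of proper collapses of $T$ with the set of its proper refinements. So it is finite or a nontrivial join. If $T$ has one orbit of edges, then it has infinitely many two-edge refinements by Lemma~\ref{big}. These are pairwise nonadjacent, and each refinement of $T$ is adjacent to only finitely many of them. So the subgraph is infinite and is not a nontrivial join.

An automorphism of $\cG_N^\infty$ therefore preserves the set of one-edge splittings. Two distinct one-edge splittings are compatible exactly when they have a common neighbour, so it induces an automorphism of $\cS_N^\infty$. By Theorem~\ref{flag}, it is determined by this induced map.
\end{proof}

\end{document}
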